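\documentclass[11pt,leqno,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,enumerate,array}

\newcommand{\IC}{{\mathbb{C}}}
\newcommand{\IF}{{\mathbb{F}}}
\newcommand{\IQ}{{\mathbb{Q}}}
\newcommand{\IZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The Zassenhaus conjecture for $\PSL_2(q)$ and $\SL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime power $q$, each torsion unit of augmentation one in the integral group ring of $\PSL_2(q)$ or $\SL_2(q)$ is conjugate in the rational group algebra to a group element. The proof studies the $\ell$-adic bimodule of the unit by means of support varieties, Green correspondents and trivial source lattices, and ends with a calculation of eigenvalues in the defining characteristic.
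\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V(\IZ G)$ be the group of units of augmentation one in $\IZ G$. The obvious elements of finite order in $V(\IZ G)$ are the \emph{rational conjugates} of group elements, that is, the units of the form $a^{-1}xa$ with $x\in G$ and $a\in(\IQ G)^\times$. Zassenhaus conjectured that there are no others. Weiss \cite{Wei91} proved this for nilpotent groups, and it is known for many further soluble groups, but Eisele and Margolis \cite{EM18} found metabelian counterexamples. Much less is known for non-soluble groups; see the survey \cite{MR19}. To our knowledge, the conjecture has not been proved for any family of non-abelian simple groups which is known to be infinite.

Among the simple groups, $\PSL_2(q)$ with $q=p^f$ has received the most attention. Luthar and Passi \cite{LP89} settled the case of $A_5$ by a method based on ordinary characters, which Hertweck \cite{Her07} extended to Brauer characters. With this method Margolis \cite{Mar16} treated the units of prime power order coprime to $p$, and Margolis, del R\'io and Serrano \cite{MRS19} treated the units of order coprime to $2p$. The latter result gives the conjecture when $q$ is a Fermat or Mersenne prime. It is also known for some small values of $q$, including $q\leq 25$ and $q=32$; see \cite{BM19}. However, characters alone cannot deal with the units of order $2t$ for a prime $t\geq5$, as shown in \cite{RS17}. Eisele and Margolis \cite{EM22} handled these units when $t^2$ does not divide the group order, using blocks of defect one. Units of general even order remained open, and so the conjecture was open even for $\PSL_2(p)$. For $\SL_2(q)$, del R\'io and Serrano \cite{RS19} treated the units of order coprime to $p$ and obtained the conjecture for $f\leq2$.

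The purpose of this article is to settle the conjecture for both families.

\begin{thm}\label{thm:main}
Let $q$ be any prime power and let $G$ be $\PSL_2(q)$ or $\SL_2(q)$. Then every element of finite order in $V(\IZ G)$ is rationally conjugate to an element of $G$.
\end{thm}

In view of \cite{RS19}, two cases have to be considered for a unit $u$ of order $n$:
\begin{enumerate}[\,\,(1)]
\item $G$ is either of the two groups and $p\mid n$ (Theorem~\ref{thm:psing});
\item $G=\PSL_2(q)$ and $p\nmid n$ (Theorem~\ref{thm:preg}).
\end{enumerate}

Part of our approach resembles the way B\"ohmler, Farrell and Lassueur \cite{BFL} compute the trivial source character tables of $\SL_2(q)$. They work one vertex at a time and use that a trivial source character vanishes at the $\ell$-elements outside the vertices. For odd $\ell\neq p$, all non-trivial $\ell$-subgroups of a maximal torus have the same normaliser $N$, so they can read all local values from a single Green correspondent for $N$. We study the $\ell$-adic group ring, viewed as a lattice $L$ for $G\times\langle u\rangle$. We consider the lines in its support variety and split $L$ accordingly, using Carlson's theorem \cite{Car84}. The $G$-fixed points of $L$ have rank one, so only one summand can contain them. For odd $\ell\neq p$, where we pass to $N$ as they do, this forces the relevant part of the Green correspondent to be a trivial source lattice. The passage to $N$ is a lattice version of a special case of Benson's induction theorem \cite{Ben95}.

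The resulting relations between partial augmentations suffice in case (1). In case (2) we combine them with the eigenvalues of $u$ on symmetric powers of the natural module. The idea of looking at the first symmetric power on which $u$ differs from a group element comes from \cite{Mar16,MRS19}. The lattice $L$ is the classical double action module (see \cite[\S2]{MR19}), and restrictions of lattices to $\langle u\rangle$ were used in a different way in \cite{BM19,EM22}.

Section~\ref{sec:prelim} fixes the notation and states the results we quote. Section~\ref{sec:local} contains the analysis of $L$. Cases (1) and (2) are treated in Sections~\ref{sec:psing} and~\ref{sec:preg} respectively.

\section{Notation and background results}\label{sec:prelim}

\subsection{General notation}
All groups are finite. We write $x\sim y$ for conjugacy in $G$, and $\sum_{x^G}$ for a sum over representatives of conjugacy classes. For a prime $\ell$, we write $x_\ell$ for the $\ell$-part of an element $x$ of finite order and $n_\ell$ for the $\ell$-part of an integer $n$. The $n$-th cyclotomic polynomial is $\Phi_n$.

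Once $\ell$ is fixed, $k$ is an algebraic closure of $\IF_\ell$ and $\cO$ is the ring of Witt vectors of $k$. Thus $\cO$ is a complete discrete valuation ring with maximal ideal $\ell\cO$, and it contains all roots of unity of order prime to $\ell$. An $\cO H$-lattice $M$ has character $\chi_M$ and reduction $\overline M:=M/\ell M$. It is projective if and only if $\overline M$ is. The Krull--Schmidt theorem holds for $\cO H$-lattices. A \emph{trivial source lattice} is an indecomposable summand of a permutation lattice.

\subsection{Torsion units}
The \emph{partial augmentation} of $a=\sum_{y\in G} a_yy\in\IZ G$ at $x\in G$ is $\eps_x(a):=\sum_{y\sim x}a_y$. Rationally conjugate units have the same partial augmentations, and $\sum_{x^G}\eps_x(u)=1$ for $u\in V(\IZ G)$. The following facts are standard; see also \cite[\S\S2 and 4]{MR19}.

\begin{prop}\label{prop:units}
Let $u\in V(\IZ G)$ have finite order $n$.
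\begin{enumerate}[{\,\,\rm(a)}]
\item {\rm(Berman--Higman)} If $z\in Z(G)$ and $\eps_z(u)\neq0$, then $u=z$.
\item {\rm\cite[Theorem 2.3]{Her07}} If $\eps_x(u)\neq0$, then $x^n=1$.
\item {\rm\cite[Theorem 2.5]{MRSW87}} The unit $u$ is rationally conjugate to an element of $G$ if and only if $\eps_x(u^j)\geq0$ for all $x\in G$ and all $j\mid n$.
\item {\rm\cite[Theorem 3.2]{Her07}} Let $p$ be a prime not dividing $n$ and let $W$ be an $\overline{\IF}_pG$-module with Brauer character $\psi$. Then the Brauer character of $\langle u\rangle$ on $W$ takes the value $\psi(u):=\sum_{x^G}\eps_x(u)\psi(x)$ at $u$.
\end{enumerate}
\end{prop}

\subsection{Support varieties}
Let $V_H$ be the maximal ideal spectrum of the even cohomology ring of $H$ over $k$, and let $V_H(M)\subseteq V_H$ be the support variety of a finitely generated $kH$-module $M$. It is closed and homogeneous, and we put $V_H(0):=\{0\}$. For a lattice we set $V_H(M):=V_H(\overline M)$. A \emph{line} is an irreducible closed homogeneous subvariety of dimension one. Two distinct lines meet only in $0$. For a subgroup $Z\leq H$ of order $\ell$, let $\Lambda_H(Z)$ be the image of $V_Z$ in $V_H$.

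The next proposition collects results of Quillen, Avrunin--Scott and Carlson; see \cite[Chapter 5]{Ben91}.

\begin{prop}\label{prop:var}
Let $M,M'$ be finitely generated $kH$-modules and let $H'\leq H$.
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $V_H(M)=\{0\}$ if and only if $M$ is projective. Moreover $V_H(M\oplus M')=V_H(M)\cup V_H(M')$ and
\[V_H(M\otimes M')=V_H(\Hom_k(M,M'))=V_H(M)\cap V_H(M').\]
\item The map $V_{H'}\to V_H$ is finite, and $V_{H'}(M)$ is the preimage of $V_H(M)$.
\item Each $\Lambda_H(Z)$ is a line, and $\Lambda_H(Z)=\Lambda_H(Z')$ if and only if $Z$ and $Z'$ are conjugate in $H$. The preimage of $\Lambda_H(Z)$ in $V_{H'}$ is the union of $\{0\}$ and the lines $\Lambda_{H'}(Z')$, where $Z'$ runs through the $H$-conjugates of $Z$ contained in $H'$.
\item {\rm\cite{Car84}} If $V_H(M)=V_1\cup V_2$ with $V_1,V_2$ closed and homogeneous and $V_1\cap V_2=\{0\}$, then $M=M_1\oplus M_2$ with $V_H(M_i)=V_i$.
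\end{enumerate}
\end{prop}

By (a) and (b), $M$ is projective over $Z$ if and only if $\Lambda_H(Z)\not\subseteq V_H(M)$. The following lemma is analogous to the vanishing of trivial source characters outside the vertices.

\begin{lem}\label{lem:vanish}
Let $M$ be an $\cO H$-lattice, let $h\in H$ have order divisible by $\ell$, and let $Z$ be the subgroup of order $\ell$ of $\langle h\rangle$. If $\Lambda_H(Z)\not\subseteq V_H(M)$, then $\chi_M(h)=0$.
\end{lem}

\begin{proof}
The lattice $M$ is projective over $Z$. As $Z$ is the only non-trivial elementary abelian $\ell$-subgroup of $\langle h\rangle$, Chouinard's theorem shows that $M$ is projective over $\langle h\rangle$. Projective characters vanish at $\ell$-singular elements.
\end{proof}

\begin{lem}\label{lem:split}
Proposition~{\rm\ref{prop:var}(d)} also holds for $\cO H$-lattices.
\end{lem}

\begin{proof}
Let $M$ be a lattice and write $\overline M=M_1\oplus M_2$ with $V_H(M_i)=V_i$. Let $\bar e$ be the projection onto $M_1$. The $kH$-module
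\[X:=\Hom_k(M_1,M_2)\oplus\Hom_k(M_2,M_1)=\{a\in\End_k(\overline M)\mid \bar ea+a\bar e=a\}\]
is projective by Proposition~\ref{prop:var}(a), so $H^1(H,X)=0$.

Put $E:=\End_{\cO}(M)$, and suppose that $\bar e$ has been lifted to an $H$-invariant idempotent of $E/\ell^jE$, where $j\geq1$. Lift this further to an idempotent $e\in E/\ell^{j+1}E$, and write $heh^{-1}=e+\ell^ja_h$ with $a_h\in\End_k(\overline M)$ for $h\in H$. Since $heh^{-1}$ is an idempotent, $a_h\in X$. The map $h\mapsto a_h$ is a cocycle, so $a_h=hah^{-1}-a$ for some $a\in X$. Then $e-\ell^ja$ is an $H$-invariant idempotent. As $\cO$ is complete, we obtain in the limit an idempotent of $\End_{\cO H}(M)$ lifting $\bar e$.
\end{proof}

\subsection{The groups $\PSL_2(q)$ and $\SL_2(q)$}
From now on $q$ is a power of the prime $p$. The group $\PSL_2(q)$ has two classes of cyclic \emph{maximal tori}, of the coprime orders $(q\pm1)/\gcd(2,q-1)$. For the next lemma see \cite[II.8]{Hup}.

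\begin{lem}\label{lem:groups}
Let $G=\PSL_2(q)$ and let $T$ be a maximal torus.
\begin{enumerate}[{\,\,\rm(a)}]
\item Each element of $G$ has order $p$ or lies in a maximal torus. An element whose order divides $|T|$ is conjugate into $T$, and $x^G\cap T=\{x,x^{-1}\}$ for $x\in T$.
\item Let $\ell$ be an odd prime dividing $|T|$, and write $T=S_\ell\times T_{\ell'}$ with $S_\ell$ the Sylow $\ell$-subgroup of $T$. Then $S_\ell$ is a Sylow $\ell$-subgroup of $G$, and $C_G(y)=T$ for $1\neq y\in S_\ell$. Moreover $N:=N_G(T)=T\rtimes\langle w\rangle$, where $w$ is an involution inverting $T$.
\item If $q$ is odd, then $z:=-I_2$ is the only involution of $\SL_2(q)$, and the $p$-singular elements of $\SL_2(q)$ have order $p$ or $2p$.
\end{enumerate}
\end{lem}

For $h\geq1$, let $W_h$ be the $2h$-th symmetric power of the natural $\overline{\IF}_p\SL_2(q)$-module. It is a module for $\PSL_2(q)$, and we denote its Brauer character by $\psi_h$. We identify eigenvalues in characteristic $p$ with their complex lifts. Each maximal torus $T$ has a faithful linear character $\alpha$, given by the square of an eigenvalue on the natural module, such that
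\begin{equation}\label{eq:eigen}
x\in T\text{ has the eigenvalues }\alpha(x)^j\ \ (-h\leq j\leq h)\text{ on }W_h.
\end{equation}

We use two earlier results on the conjecture for these groups.

\begin{thm}\label{thm:known}
Let $u\in V(\IZ G)$ have finite order $n$ with $p\nmid n$. Then $u$ is rationally conjugate to an element of $G$ in each of the following cases:
\begin{enumerate}[{\,\,\rm(a)}]
\item $G=\PSL_2(q)$ and $n$ is a prime power {\rm\cite{Mar16}};
\item $G=\SL_2(q)$ and $q$ is odd {\rm\cite{RS19}}.
\end{enumerate}
\end{thm}

\section{The lattice of a torsion unit at a prime $\ell\mid n$}\label{sec:local}

\begin{nota}\label{nota:L}
In this section $G$ is $\PSL_2(q)$ or $\SL_2(q)$, the unit $u\in V(\IZ G)$ has finite order $n$, and $\ell$ is a prime dividing $n$. Let $C=\langle c\rangle$ be cyclic of order $n$, and put $c_0:=c^{n/\ell}$ and $\Gamma:=G\times C$. Let $L$ be $\cO G$ with the $\Gamma$-action
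\[(x,c^j)\cdot a:=u^jax^{-1}.\]
Then $L$ is free over $\cO G$. The lattice $L^G$ of $G$-fixed points has rank one, and $C$ acts trivially on it because $u$ has augmentation one. The map $a\mapsto yax^{-1}$ has trace $|C_G(x)|$ if $y\sim x$, and trace $0$ otherwise. Hence
\begin{equation}\label{eq:char}
\chi_L(x,c^j)=|C_G(x)|\,\eps_x(u^j).
\end{equation}
For $s\in G$ with $s^\ell=1$, put $Z_s:=\langle(s,c_0)\rangle$ and $\Lambda_s:=\Lambda_\Gamma(Z_s)$. Every subgroup of order $\ell$ of $\Gamma$ either lies in $G$ or is one of the $Z_s$. By Proposition~\ref{prop:var}(c), $\Lambda_s=\Lambda_{s'}$ if and only if $s\sim s'$.
\end{nota}

\subsection{The summands of $L$}

\begin{lem}\label{lem:decomp}
There is a decomposition of $\cO\Gamma$-lattices
\[L=L'\oplus\bigoplus_{s^G,\ s^\ell=1}L_s\]
such that $V_\Gamma(L_s)\subseteq\Lambda_s$ and $V_\Gamma(L')$ contains none of the lines $\Lambda_s$. Let $\gamma\in\Gamma$ be $\ell$-singular and let $Z$ be the subgroup of order $\ell$ of $\langle\gamma\rangle$. Then
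\[\chi_{L_s}(\gamma)=\begin{cases}\chi_L(\gamma)&\text{if $Z$ is conjugate to $Z_s$,}\\0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
By the K\"unneth formula $V_\Gamma=V_G\times V_C$, and $V_C$ is a line. Thus $V_G\times\{0\}$ is the zero set of a single homogeneous element. Since $L$ is projective over $G$, this set meets $V_\Gamma(L)$ only in $0$. Therefore $V_\Gamma(L)$ has dimension at most one, and it is a union of $\{0\}$ and finitely many lines. Repeated use of Lemma~\ref{lem:split} gives the decomposition.

If $Z$ is not conjugate to $Z_s$, then $\chi_{L_s}(\gamma)=0$ by Lemma~\ref{lem:vanish}. If it is, then the same lemma shows that the characters of all the other summands vanish at $\gamma$.
\end{proof}

\begin{thm}\label{thm:top}
For every $s\in G$ with $s^\ell=1$ we have
\[\sum_{x^G,\ x^{n/\ell}\sim s}\eps_x(u)=\eps_s(u^{n/\ell})=\rk L_s^G.\]
This number is $1$ for exactly one conjugacy class $s^G$ and $0$ for the others. That class consists of elements of order $\ell$.
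\end{thm}

\begin{proof}
The lattice $L_s^G$ is a summand of $L^G$. So it has rank $0$ or $1$, and $C$ acts trivially on it. Taking traces, we obtain for every $b\in C$
\begin{equation}\label{eq:trace}
\rk L_s^G=\frac1{|G|}\sum_{x\in G}\chi_{L_s}(x,b).
\end{equation}

Take $b=c$. If $x^n\neq1$, then $\chi_L(x,c)=0$ by \eqref{eq:char} and Proposition~\ref{prop:units}(b), and hence $\chi_{L_s}(x,c)=0$ by Lemma~\ref{lem:decomp}. If $x^n=1$, then the subgroup of order $\ell$ of $\langle(x,c)\rangle$ is generated by $(x^{n/\ell},c_0)$. So $\chi_{L_s}(x,c)$ equals $|C_G(x)|\eps_x(u)$ if $x^{n/\ell}\sim s$, and is zero otherwise. The right-hand side of \eqref{eq:trace} is therefore the sum in the statement.

Now take $b=c_0$. In the same way, $\chi_{L_s}(x,c_0)$ equals $|C_G(x)|\eps_x(u^{n/\ell})$ if $x\sim s$, and is zero otherwise. The right-hand side of \eqref{eq:trace} is now $\eps_s(u^{n/\ell})$.

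Finally, the numbers $\eps_s(u^{n/\ell})$ add up to $1$, and $\eps_1(u^{n/\ell})=0$, by Proposition~\ref{prop:units}(a) and (b).
\end{proof}

\subsection{Green correspondents when $2\neq\ell\neq p$}

In this subsection $G=\PSL_2(q)$, and $\ell$ is odd and different from $p$. By Theorem~\ref{thm:top}, $\ell$ divides the order of a maximal torus $T$. We use the notation $S_\ell$, $T_{\ell'}$, $N$ and $w$ of Lemma~\ref{lem:groups}(b).

\begin{prop}\label{prop:green}
Let $s\in S_\ell$ have order $\ell$. There is an $\cO[T\times C]$-lattice $Y$ with the following properties.
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $V_{T\times C}(Y)\subseteq\Lambda_{T\times C}(Z_s)$, and $\Res^\Gamma_{N\times C}(L_s)$ is the direct sum of $\Ind_{T\times C}^{N\times C}(Y)$ and a projective lattice.
\item The $\cO[S_\ell\times C]$-lattice $Y^{T_{\ell'}}$ is the direct sum of a projective lattice and a lattice $Y_0$. Here $Y_0$ is either zero or the trivial source lattice
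\[\cO\big[(S_\ell\times C)/\langle(y_0,c)\rangle\big]\]
for some $y_0\in S_\ell$ with $y_0^n=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $\Gamma$-conjugates of $Z_s$ in $T\times C$ are $Z_s$ and $Z_{s^{-1}}$. They are distinct because $\ell$ is odd. By Proposition~\ref{prop:var}(b) and (c), $V_{T\times C}(L_s)$ is contained in the union of the two corresponding lines, and $w$ interchanges these lines.

Let $X$ be a non-projective indecomposable summand of $\Res^\Gamma_{N\times C}(L_s)$. As $|N:T|=2$ is prime to $\ell$, the lattice $X$ is a summand of $\Ind_{T\times C}^{N\times C}(X_0)$ for an indecomposable summand $X_0$ of its restriction to $T\times C$. This $X_0$ is not projective, so by Lemma~\ref{lem:split} its variety is exactly one of the two lines. Replacing $X_0$ by ${}^wX_0$ if necessary, we may assume that it is $\Lambda_{T\times C}(Z_s)$. In particular $X_0\not\cong{}^wX_0$. The restriction of $X$ to $T\times C$ is a non-zero $w$-stable summand of $X_0\oplus{}^wX_0$, so it is the whole of it. Hence $X\cong\Ind_{T\times C}^{N\times C}(X_0)$. Let $Y$ be the direct sum of the lattices $X_0$ obtained from a decomposition of $\Res^\Gamma_{N\times C}(L_s)$ into indecomposables.

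(b) We first compare $Y^T$ with $L_s^G$. By Lemma~\ref{lem:groups}(b), the group $S_\ell$ fixes the coset $N$ and acts freely on the rest of $G/N$. Thus $\cO[G/N]=\cO\oplus P$ with $P$ a projective $\cO G$-lattice. View $P$ as a $\Gamma$-lattice on which $C$ acts trivially. It is projective over $Z_s$, because $s\neq1$. So $V_\Gamma(P)\cap\Lambda_s=\{0\}$, and $L_s\otimes P$ is a projective $\cO\Gamma$-lattice. Now
\[L_s^N\cong(L_s\otimes\cO[G/N])^G\cong L_s^G\oplus(L_s\otimes P)^G\]
as $\cO C$-lattices, and the last summand is projective. By (a), $L_s^N$ is also the direct sum of $Y^T$ and a projective lattice. Hence $Y^T$ and $L_s^G$ are isomorphic up to projective $\cO C$-summands.

Write $Y^{T_{\ell'}}$ as the direct sum of a projective lattice and a lattice $Y_0$ without non-zero projective summands. As a summand of the restriction of $L$, the lattice $Y_0$ is free over $\cO S_\ell$. We claim that the $\cO C$-lattice $Y_0^{S_\ell}$ has no non-zero projective summand either. Let $C_\ell$ be the Sylow $\ell$-subgroup of $C$. By freeness, the reduction of $Y_0^{S_\ell}$ is the image of the element $\sum_{y\in S_\ell}y$ on $\overline{Y_0}$. So if the claim fails, the sum of all elements of $S_\ell\times C_\ell$ acts non-trivially on $\overline{Y_0}$. It then acts non-trivially on the reduction of some eigenlattice of the $\ell'$-part of $C$ in $Y_0$. That eigenlattice therefore has a free $\cO[S_\ell\times C_\ell]$-summand. This is a projective summand of $Y_0$, a contradiction.

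The lattice $L_s^G$ is zero or trivial of rank one, and the trivial $\cO C$-lattice is not projective. So the Krull--Schmidt theorem gives $Y_0^{S_\ell}\cong L_s^G$. If this is zero, then $Y_0=0$. Otherwise $Y_0\cong\cO S_\ell$, and $c$ acts as multiplication by a unit $v\in\cO S_\ell$ of augmentation one with $v^n=1$.

Since $v$ lies in $1+J(\cO S_\ell)$, its order is a power of $\ell$. By Fourier inversion, each coefficient of $v$ is a sum of roots of unity of $\ell$-power order, divided by $|S_\ell|$. These coefficients lie in the unramified ring $\cO$, while cyclotomic fields of $\ell$-power conductor are totally ramified at $\ell$. So they are rational, and they lie in $\IZ[1/\ell]\cap\cO=\IZ$. Proposition~\ref{prop:units}(a), applied to the abelian group $S_\ell$, yields $v\in S_\ell$. Take $y_0:=v^{-1}$.
\end{proof}

\begin{thm}\label{thm:cyclic}
Let $G=\PSL_2(q)$ and $2\neq\ell\neq p$. For every $y\in S_\ell$ of order $n_\ell$ we have
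\[\sum_{t\in T_{\ell'}}\eps_{yt}(u)=\eps_y(u_\ell).\]
\end{thm}

\begin{proof}
Put $s:=y^{n/\ell}$, and let $Y$, $Y_0$ and $y_0$ be as in Proposition~\ref{prop:green}. Let $b\in\{c,c_\ell\}$ and $t\in T_{\ell'}$. The element $(yt,b)$ has $\ell$-part $(y,c_\ell)$, so the subgroup of order $\ell$ of $\langle(yt,b)\rangle$ is $Z_s$. By Lemma~\ref{lem:vanish}, the characters of ${}^wY$ and of projective lattices vanish at $(yt,b)$. Hence Lemma~\ref{lem:decomp} and Proposition~\ref{prop:green}(a) give
\[\chi_L(yt,b)=\chi_{L_s}(yt,b)=\chi_Y(yt,b).\]
Summing over $t$ and using Proposition~\ref{prop:green}(b), we obtain
\[\frac1{|T|}\sum_{t\in T_{\ell'}}\chi_L(yt,b)=\frac1{|S_\ell|}\chi_{Y_0}(y,b).\]
Counting fixed points shows that the right-hand side is $1$ if $Y_0\neq0$ and $y=y_0$, and is $0$ otherwise. This holds for both choices of $b$. Since $C_G(yt)=T$, formula \eqref{eq:char} now gives $\sum_t\eps_{yt}(u)=\sum_t\eps_{yt}(u_\ell)$. By Proposition~\ref{prop:units}(b), only $t=1$ contributes to the second sum.
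\end{proof}

\section{$\PSL_2(q)$ and $\SL_2(q)$ with $p\mid n$}\label{sec:psing}

In this section $G$ is either of the two groups, and $u\in V(\IZ G)$ has finite order~$n$.

\begin{lem}\label{lem:orders}
For each prime $\ell\mid n$, the group $G$ has an element of order $n_\ell$. For any two distinct primes $r,s$ dividing $n$, it has an element of order $rs$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:top} there is $x\in G$ such that $x^{n/\ell}$ has order $\ell$. Then $x_\ell$ has order $n_\ell$.

For the second assertion we may assume that $n=rs$. Suppose that $G$ has no element of order $rs$. By Proposition~\ref{prop:units}, the non-zero partial augmentations of $u$ occur at elements of order $r$ or $s$. By Theorem~\ref{thm:top}, those at elements of order $r$ add up to $1$, and so do those at elements of order $s$. This is impossible, as $u$ has augmentation $1$.
\end{proof}

\begin{thm}\label{thm:psing}
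If $p\mid n$, then $u$ is rationally conjugate to an element of $G$.
\end{thm}

\begin{proof}
If $n=p$, then all partial augmentations of $u$ are $0$ or $1$ by Theorem~\ref{thm:top} and Proposition~\ref{prop:units}(b). So Proposition~\ref{prop:units}(c) applies.

Suppose that $n\neq p$. By Lemmas~\ref{lem:orders} and~\ref{lem:groups}, we have $G=\SL_2(q)$ with $q$ odd, and $n=2^ap$ with $a\geq1$. If $a\geq2$, then some power $v$ of $u$ has order $4p$. The partial augmentations of $v$ at $1$ and $z$ vanish, and the other elements of order dividing $4p$ have order $4$, $p$ or $2p$. By Theorem~\ref{thm:top} with $\ell=2$, the partial augmentations of $v$ at elements of order $4$ add up to $1$. By the same theorem with $\ell=p$, so do those at elements of order $p$ or $2p$. This is again impossible.

Hence $n=2p$. Proposition~\ref{prop:units}(a) and (b) give $u^p=z$. So $u=zv$ with $v$ of order $p$, and the result follows from the first case because $z$ is central.
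\end{proof}

\section{$\PSL_2(q)$ with $p\nmid n$}\label{sec:preg}

We argue by induction on $n$. In view of Theorem~\ref{thm:known}(a), we work in the following situation.

\begin{nota}\label{nota:preg}
Let $G=\PSL_2(q)$ and let $u\in V(\IZ G)$ have order $n>1$. We assume that $n$ is coprime to $p$ and is not a prime power, and that $u^r$ is rationally conjugate to an element of $G$ for every prime $r\mid n$.

By Lemmas~\ref{lem:orders} and~\ref{lem:groups}(a), $n$ divides the order of a maximal torus $T$. Let $T_n$ be the subgroup of order $n$ of $T$, and let $\alpha$ be as in \eqref{eq:eigen}. Every $x\in G$ with $x^n=1$ is conjugate into $T_n$, and we choose the representatives of these classes in $T_n$.
\end{nota}

\subsection{Comparison with a group element}

\begin{lem}\label{lem:g}
There is a generator $g$ of $T_n$ such that $\psi_1(u)=\psi_1(g)$, and such that $u^j$ is rationally conjugate to $g^j$ whenever $\gcd(j,n)>1$.
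\end{lem}

\begin{proof}
By Proposition~\ref{prop:units}(d), the character of $\langle u\rangle$ on $W_1$ is real. So the three eigenvalues of $u$ are $\eta,\beta,\beta^{-1}$ with $\eta=\pm1$ and $\beta^n=1$. For a prime $r\mid n$, the unit $u^r$ is rationally conjugate to some $x_r\in T_n$ of order $n/r$. It therefore has the eigenvalues $1,\alpha(x_r),\alpha(x_r)^{-1}$ on $W_1$. Taking determinants for an odd $r$ gives $\eta=1$.

Define $g\in T_n$ by $\alpha(g)=\beta$. Then $\psi_1(u)=\psi_1(g)$, and $x_r=g^{\pm r}\sim g^r$ for all $r$. The order of $g$ is divisible by $n/r$ for two different primes $r$, so it equals $n$.
\end{proof}

Fix such a $g$, put $\zeta:=\alpha(g)$, and define
\[\delta(X):=\sum_{x^G,\ x=g^i}\big(\eps_x(u)-\eps_x(g)\big)\,(X^i+X^{-i})\in\IZ[X]/(X^n-1).\]
Different classes contribute different monomials. Hence $\delta=0$ if and only if $u$ and $g$ have the same partial augmentations. By \eqref{eq:eigen} and Proposition~\ref{prop:units}(d),
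\begin{equation}\label{eq:psi}
\psi_h(u)-\psi_h(g)=\sum_{j=1}^h\delta(\zeta^j)\qquad(h\geq1).
\end{equation}
When speaking of divisibility, we identify $\delta$ with its representative of degree less than $n$ in $\IZ[X]$.

\begin{lem}\label{lem:delta}
\begin{enumerate}[{\,\,\rm(a)}]
\item We have $\delta(1)=\delta(\zeta)=0$, and $\delta(\zeta^{n/r})=0$ for every prime $r\mid n$.
\item If $\ell\mid n$ is an odd prime and $\xi$ is a primitive $n_\ell$-th root of unity, then $\delta(\xi)\in\IZ[\xi^\ell]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $u$ and $g$ have augmentation one, so $\delta(1)=0$. Lemma~\ref{lem:g} and \eqref{eq:psi} give $\delta(\zeta)=0$. Since $u^{n/r}$ is rationally conjugate to $g^{n/r}$, the distinguished class in Theorem~\ref{thm:top} for $\ell=r$ is that of $g^{n/r}$. Therefore
\[\sum_{x^G}\eps_x(u)\big(\alpha(x^{n/r})+\alpha(x^{n/r})^{-1}\big)=\zeta^{n/r}+\zeta^{-n/r},\]
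which says that $\delta(\zeta^{n/r})=0$.

(b) Let $i$ be prime to $\ell$ and put $y:=(g^i)_\ell$. The coefficients of $\delta$ at the exponents congruent to $i$ modulo $n_\ell$ have the sum
\[\sum_{t\in T_{\ell'}}\big(\eps_{yt}(u)-\eps_{yt}(g)\big)=\eps_y(u_\ell)-\eps_y(g_\ell),\]
by Theorem~\ref{thm:cyclic} applied to $u$ and to $g$. This is zero by Lemma~\ref{lem:g}. So only exponents divisible by $\ell$ contribute to $\delta(\xi)$.
\end{proof}

\subsection{The first symmetric power on which $u$ and $g$ differ}

\begin{nota}\label{nota:d}
Suppose that $\delta\neq0$, and let $d\geq1$ be minimal with $\delta(\zeta^d)\neq0$. Since $\delta(\zeta^j)$ is Galois conjugate to $\delta(\zeta^{\gcd(j,n)})$, we have $d\mid n$. Put $m:=n/d$ and $\xi:=\zeta^d$, a primitive $m$-th root of unity. By Lemma~\ref{lem:delta}(a), $d>1$ and $m$ is neither $1$ nor a prime. In particular $2d<n$. Let $\rho$ be the product of the primes which divide $n$ but not $m$.
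\end{nota}

\begin{lem}\label{lem:div}
Let $r$ be a prime dividing both $d$ and $m$. Then $\Phi_{mr}$ divides $\delta$ in $\IZ[X]$, and $\Phi_{mr}(\xi)\in r\IZ[\xi]$. In particular $\delta(\xi)\in r\IZ[\xi]$.
\end{lem}

\begin{proof}
By the minimality of $d$, the polynomial $\delta$ vanishes at the primitive $mr$-th root of unity $\zeta^{d/r}$. As $r\mid m$, we have $\Phi_{mr}(X)=\Phi_m(X^r)\equiv\Phi_m(X)^r\pmod r$.
\end{proof}

\begin{lem}\label{lem:B}
There is an element $B=\sum_ib_iY^i\in\IZ[Y]/(Y^m-1)$ with $b_{-i}=b_i$ and $\delta(\xi)=\rho B(\xi)$ which has the following properties. Write $B=B^+-B^-$, where $B^+$ and $B^-$ have non-negative coefficients and disjoint supports.
\begin{enumerate}[{\,\,\rm(a)}]
\item For every prime $r\mid m$ we have $B^+\equiv B^-\pmod{Y^{m/r}-1}$.
\item We have $\rho\in\{1,2\}$ and $B^-=\sum_{j\in J}Y^j$, where $J$ is $\{0\}$, $\{1,-1\}$ or $\{0,1,-1\}$.
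\item If $\rho=2$, then $B^+=Y^h+Y^{-h}$ with $h=(m+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\in\IZ/n\IZ$, let $a_i$ be the multiplicity of $\zeta^i$ as an eigenvalue of $u$ on $W_d$, minus its multiplicity as an eigenvalue of $g$. By \eqref{eq:eigen} and $2d<n$,
\begin{equation}\label{eq:pos}
a_i<0\quad\Longrightarrow\quad a_i=-1\ \text{ and }\ i\equiv j\pmod n\ \text{ for some }|j|\leq d.
\end{equation}
Put $A:=\sum_ia_iX^i$, so that $A(\zeta^j)=\psi_d(u^j)-\psi_d(g^j)$. This is zero if $\gcd(j,n)>1$, by Lemma~\ref{lem:g}. By \eqref{eq:psi} and the minimality of $d$ we have $A(\zeta)=\delta(\zeta^d)$. Applying Galois automorphisms gives $A(\zeta^j)=\delta(\zeta^{dj})$ whenever $\gcd(j,n)=1$.

For a prime $r\mid n$, put $E_r:=\frac1r\sum_{i=0}^{r-1}X^{in/r}$. Then $E_r(\zeta^j)$ is $1$ if $r\mid j$ and $0$ otherwise. Comparing values at all $\zeta^j$, we find that
\[A=\delta(X^d)\prod_{r\mid n}(1-E_r)\qquad\text{in }\IQ[X]/(X^n-1).\]
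If $r\mid m$, then $E_r$ is a polynomial in $X^d$. So we may define $B\in\IQ[Y]/(Y^m-1)$ by
\[\rho B(X^d)=\delta(X^d)\prod_{r\mid m}(1-E_r).\]
Then $b_{-i}=b_i$ and $\rho B(\xi)=\delta(\xi)$, and $B$ vanishes at all non-primitive $m$-th roots of unity.

The subgroups of orders $m$ and $\rho$ of $\IZ/n\IZ$ intersect trivially. We expand the product $A=\rho B(X^d)\prod_{r\mid\rho}(1-E_r)$. For $i\in\IZ/m\IZ$, and for $j\in\IZ/n\IZ$ of order $e$ dividing $\rho$, this gives
\begin{equation}\label{eq:ab}
a_{di+j}=\mu(e)\,\varphi(\rho/e)\,b_i,
\end{equation}
where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. The choice $e=\rho$ shows that all $b_i$ are integers. Part (a) now follows from the vanishing of $B$ at the $(m/r)$-th roots of unity.

Since $B\neq0$ and $B(1)=0$, both $B^+$ and $B^-$ are non-zero. Suppose that $b_i<0$. Then $a_{di}=\varphi(\rho)b_i<0$. By \eqref{eq:pos} we get $\varphi(\rho)=1$, $b_i=-1$ and $i\in\{0,1,-1\}$. Together with $b_{-i}=b_i$, this proves (b).

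Finally let $\rho=2$, so that $m$ is odd and $d$ is even. Suppose that $b_i>0$. By \eqref{eq:ab} we have $a_{di+n/2}=-b_i<0$, and $di+n/2=\frac d2(2i+m)$. As $2i+m$ is odd, \eqref{eq:pos} gives $b_i=1$ and $2i+m\equiv\pm1\pmod{2m}$. Thus $i\equiv\pm h\pmod m$, and (c) follows from $b_{-i}=b_i$.
\end{proof}

\begin{lem}\label{lem:table}
The numbers $\rho$, $m$ and $\delta(\xi)$ are as in one of the rows of Table~{\rm\ref{tab:cases}}. Here $r$ and $s$ are distinct odd primes, and $\eta$, $\theta$, $\iota$ are roots of unity of orders $s$, $r$, $4$ respectively.
\end{lem}

\begin{table}[ht]
\caption{The possible values of $\delta(\xi)$.}\label{tab:cases}
\renewcommand*{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|}
\hline
Case&$\rho$&$m$&$\xi$&$\delta(\xi)$\\ \hline\hline
I&$1$&$rs$&$\eta\theta$&$-(\eta-\eta^{-1})(\theta-\theta^{-1})$\\ \hline
II&$1$&$4s$&$\iota\eta$&$-2\iota(\eta-\eta^{-1})$\\ \hline
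III&$2$&$9$&of order $9$&$2(\xi^4+\xi^5-\xi-\xi^8)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
First let $\rho=2$. Since $B^+(1)=B^-(1)$, Lemma~\ref{lem:B}(b) and (c) give $J=\{1,-1\}$. For each prime $r\mid m$, Lemma~\ref{lem:B}(a) gives $h\equiv\pm1\pmod{m/r}$. Doubling, we get $1\equiv\pm2\pmod{m/r}$. As $m$ is not prime, $m/r=3$ for every prime $r\mid m$. Hence $m=9$ and $h=5$, which is Case III.

Now let $\rho=1$. Then $m$ has the same prime divisors as $n$, so it has at least two. Let $r$ and $s$ be any two of them, for the moment not necessarily odd. By Lemma~\ref{lem:B}(a), we can write $B^+=\sum_{j\in J}Y^{x_j}$ with
\[x_j\equiv j\pmod{m/r}\qquad\text{and}\qquad x_j\equiv\pi(j)\pmod{m/s},\]
where $\pi$ is a permutation of $J$. As $B^+$ and $B^-$ have disjoint supports, $x_j\not\equiv j\pmod m$. The least common multiple of $m/r$ and $m/s$ is $m$, so $\pi$ has no fixed point. Also
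\[j\equiv\pi(j)\pmod{m/rs}\qquad\text{and}\qquad 0<|j-\pi(j)|\leq2.\]
Thus $m/rs\leq2$ for every pair of distinct prime divisors $r,s$ of $m$. This leaves three possibilities.

\emph{Suppose that $m=2s$ with $s$ an odd prime.} Take $r=2$. Then $x_j\equiv j+s\pmod m$, so $x_j$ and $j$ have different parities. But $x_j\equiv\pi(j)\pmod2$. So $J$ has equally many even and odd elements, which is false.

\emph{Suppose that $m=rs$ with $r,s$ odd primes.} The elements of $J$ are distinct modulo $s$. If $0\in J$, then $x_0$ is therefore the only exponent of $B^+$ divisible by $s$. The symmetry of $B$ then gives $x_0\equiv-x_0\pmod m$, so $x_0\equiv0\pmod m$, a contradiction. Hence $J=\{1,-1\}$ and $\pi(j)=-j$. Writing $\xi=\eta\theta$, we obtain
\[B(\xi)=\eta\theta^{-1}+\eta^{-1}\theta-\eta\theta-\eta^{-1}\theta^{-1},\]
which is Case I.

\emph{Suppose that $m=4s$ with $s$ an odd prime.} Take $r=2$. Then $\pi$ preserves parity and has no fixed point, so $J=\{1,-1\}$. Moreover $x_j\equiv j+2s\pmod m$. Since $\xi^{2s}=-1$, we get $B(\xi)=-2(\xi+\xi^{-1})$. This is Case II.
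\end{proof}

\subsection{Rational conjugacy}

\begin{thm}\label{thm:preg}
Let $G=\PSL_2(q)$ and let $u\in V(\IZ G)$ have finite order $n$ with $p\nmid n$. Then $u$ is rationally conjugate to an element of $G$.
\end{thm}

\begin{proof}
By induction on $n$ and Theorem~\ref{thm:known}(a), we may assume that we are in the situation of Notation~\ref{nota:preg}. By Proposition~\ref{prop:units}(c), it suffices to show that $\delta=0$. Suppose not. We exclude the three cases of Table~\ref{tab:cases}.

In Cases I and II we have $\rho=1$, so every prime divisor of $d$ divides $m$. Recall also that $d>1$. In these cases $\eta-\eta^{-1}$ divides $s$ in $\IZ[\xi]$. It has valuation $1$ at each prime ideal above $s$, whereas $s$ has valuation $s-1\geq2$. In Case I, the same holds for $\theta-\theta^{-1}$ and $r$.

\emph{Case I.} By these remarks, $\delta(\xi)$ lies neither in $r\IZ[\xi]$ nor in $s\IZ[\xi]$. But $r$ or $s$ divides $d$, and this contradicts Lemma~\ref{lem:div}.

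\emph{Case II.} Again $\delta(\xi)\notin s\IZ[\xi]$. So $s\nmid d$ by Lemma~\ref{lem:div}, and $d$ is even. By the same lemma, $\Phi_{8s}$ divides $\delta$ and $\Phi_{8s}(\xi)\in2\IZ[\xi]$. By Lemma~\ref{lem:delta}(a), $\Phi_s$ also divides $\delta$, and $\Phi_s(\xi)$ is divisible by $\xi-\eta=(\iota-1)\eta$. Consequently
\[-2\iota(\eta-\eta^{-1})=\delta(\xi)\in2(\iota-1)\IZ[\xi].\]
So the non-unit $\iota-1$ divides $\eta-\eta^{-1}$, and hence the odd integer $s$. This is impossible, because $\iota-1$ divides $2$.

\emph{Case III.} The elements $1,\xi,\dots,\xi^5$ form a $\IZ$-basis of $\IZ[\xi]$, and $\xi^8=-\xi^2-\xi^5$. Hence
\[\delta(\xi)=2(-\xi+\xi^2+\xi^4+2\xi^5).\]
This does not lie in $3\IZ[\xi]$, so $3\nmid d$ by Lemma~\ref{lem:div}. Therefore $n_3=9$, and Lemma~\ref{lem:delta}(b) gives $\delta(\xi)\in\IZ[\xi^3]=\IZ\oplus\IZ\xi^3$. This contradicts the displayed formula.
\end{proof}

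\begin{proof}[Proof of Theorem~\ref{thm:main}]
Units of order divisible by $p$ are covered by Theorem~\ref{thm:psing}. For units of order coprime to $p$, use Theorem~\ref{thm:preg} if $G=\PSL_2(q)$, and Theorem~\ref{thm:known}(b) if $G=\SL_2(q)$ with $q$ odd. For even $q$ the two groups coincide.
\end{proof}

\end{document}
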